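\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of an extremal theorem in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon proved that if a graph $H$ has a $k$-partite representation, then every $H$-free subgraph of the hypercube $Q_n$ has $o(e(Q_n))$ edges. We give a short, self-contained proof of this theorem and of its quantitative forms. One exact double count over the whole cube replaces the tail estimate, the choice of a dense layer and the comparison of level sizes in the original argument. The resulting bound is explicit and holds for every $n$.
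\end{abstract}

\section{Introduction}

For graphs or hypergraphs $G$ and $H$, write $\ex(G,H)$ for the largest size of an $H$-free subgraph of $G$. We are concerned with the case where $G$ is the hypercube $Q_n$. We regard the vertices of $Q_n$ as the subsets of $[n]=\{1,\dots,n\}$, so that the neighbours of $v$ are the symmetric differences $v\sd\{i\}$ with $i\in[n]$. Thus $e(Q_n)=2^{n-1}n$. A graph $H$ has zero Tur\'an density in the cube if $\ex(Q_n,H)=o(e(Q_n))$.

The question of which even cycles have this property goes back to Erd\H{o}s \cite{E84}. The cycles $C_4$ and $C_6$ do not (see \cite{Ch92}), and Grebennikov and Marciano \cite{GM25} showed that $C_{10}$ does not either. All the others do, by work of Chung \cite{Ch92} for $C_{2t}$ with $t\geq4$ even and of F\"uredi and \"Ozkahya \cite{FO09,FO11} for $t\geq7$ odd. Conlon \cite{C10} traced these positive results to a single sufficient condition, which we now describe in the language of sets.

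Let $H$ be a graph with at least one edge. A $k$-partite representation of $H$ arises from a realisation of $H$ as a subgraph of some $Q_l$ such that
\begin{itemize}
\item every edge of $H$ has the form $\{A,A\setminus\{i\}\}$, where $|A|=k$ and $i\in A$;
\item $[l]$ can be divided into $k$ partite sets, each containing exactly one element of every such $A$.
\end{itemize}
The representation itself is the $k$-uniform hypergraph $\mathcal H$ on $[l]$ whose edges are these sets $A$. For instance, the $8$-cycle
\[\{1\},\ \{1,2\},\ \{2\},\ \{2,3\},\ \{3\},\ \{3,4\},\ \{4\},\ \{1,4\}\]
is represented by a $4$-cycle, with partite sets $\{1,3\}$ and $\{2,4\}$. Conlon's theorem is as follows.

\begin{theorem}\label{IntroMain}
Every graph $H$ with a $k$-partite representation, for some $k$, satisfies
\[\ex(Q_n,H)=o(e(Q_n)).\]
\end{theorem}

The proof in \cite{C10} first uses a tail estimate to discard the levels of the cube that are far from the middle. It then passes to a dense layer between two consecutive levels, counts the $k$-edge stars in this layer whose leaves lie below their centre, and compares the sizes of different levels to find a dense $k$-uniform hypergraph. Finally, it quotes a theorem of Erd\H{o}s \cite{E64}. Axenovich \cite{A24} gave a streamlined version of the averaging, with the same four stages. (An alternative proof of an upper bound of this kind is also contained in an appendix of \cite{AMW24}, which we have not been able to consult.)

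The point of this note is that the levels can be ignored. Any star with $k$ edges, whichever way those edges point, spans a $k$-dimensional subcube. We assign the star to the corner of this subcube opposite its centre. The stars assigned to one vertex form a $k$-uniform hypergraph on $[n]$, and if this hypergraph contains $\mathcal H$, then the stars contain $H$. This already gives the reduction to hypergraphs. We also include a short proof of Erd\H{o}s' theorem, so that the only result we assume is Jensen's inequality.

The ingredients come from earlier work. For $k=2$, the auxiliary graphs and the identity in (\ref{count}) below are due to Chung \cite{Ch92}, and were used again by F\"uredi and \"Ozkahya \cite{FO09,FO11}. The idea of turning $k$-edge stars into edges of a hypergraph is Conlon's: his hypergraph is the part of our $\mathcal G_x$ induced on $[n]\setminus x$, for a suitable $x$. Our contribution is to observe that keeping all of $\mathcal G_x$, and summing over all $x$ as Chung did, works for every $k$ and removes the need for any estimates on levels.

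\section{From the cube to hypergraphs}

We begin with an explicit form of \cite[Theorem 2.1]{C10}. As usual, $K_n^{(k)}$ is the complete $k$-uniform hypergraph on $[n]$.

\begin{theorem}\label{Main}
If $\mathcal H$ is a $k$-partite representation of $H$, then, for every $n$,
\begin{equation}\label{bound}
\ex(Q_n,H)\leq 2^{n-1}\Big(\big(k!\,\ex(K_n^{(k)},\mathcal H)\big)^{1/k}+k-1\Big).
\end{equation}
In particular, if $\ex(K_n^{(k)},\mathcal H)\leq\alpha n^k$ with $\alpha n^k\geq1$, then $\ex(Q_n,H)\leq k\alpha^{1/k}2^nn$.
\end{theorem}

\begin{proof}
Let $G$ be an $H$-free spanning subgraph of $Q_n$, and let $D(v)$ be the set of $i\in[n]$ for which $G$ joins $v$ to $v\sd\{i\}$. For each vertex $x$, define a $k$-uniform hypergraph on $[n]$ by
\[\mathcal G_x=\{I\subseteq[n] : |I|=k,\ I\subseteq D(x\sd I)\}.\]

No $\mathcal G_x$ contains $\mathcal H$. Indeed, suppose that an injection $g:[l]\to[n]$ sends every edge of $\mathcal H$ to an edge of $\mathcal G_x$, and define an injection from $Q_l$ to $Q_n$ by $f(A)=x\sd g(A)$. If $\{A,A\setminus\{i\}\}$ is an edge of $H$, then $g(i)\in g(A)\subseteq D(f(A))$, so $G$ joins $f(A)$ to $f(A)\sd\{g(i)\}=f(A\setminus\{i\})$. Hence $f$ embeds $H$ in $G$, a contradiction.

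For each fixed $I$, the map $x\mapsto x\sd I$ permutes the vertices of the cube. Therefore
\begin{equation}\label{count}
\sum_v\binom{|D(v)|}{k}=\sum_x e(\mathcal G_x)\leq 2^n\,\ex(K_n^{(k)},\mathcal H).
\end{equation}
The convex function $\phi(t)=\max(t-k+1,0)^k$ is at most $k!\binom tk$ at every integer $t\geq0$. By Jensen's inequality, the average degree $d=e(G)/2^{n-1}$ thus satisfies $\phi(d)\leq k!\,\ex(K_n^{(k)},\mathcal H)$, which gives (\ref{bound}). The last assertion follows from $k!\leq k^k$ and $1\leq\alpha^{1/k}n$.
\end{proof}

The condition $\alpha n^k\geq1$ is also used in the proof in \cite{C10}. It is automatic when $n\geq k$ and $\mathcal H$ has at least two edges, and it is there only to deal with the case of a single edge. In that case, taking $H=K_{1,k}$ and $l=k\leq n$, we have $\ex(K_n^{(k)},\mathcal H)=0$, while the edges in $k-1$ fixed directions show that (\ref{bound}) is an equality.

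It remains to bound $\ex(K_n^{(k)},\mathcal H)$. The following lemma is the theorem of Erd\H{o}s \cite{E64} mentioned above. Its proof is a probabilistic phrasing of the standard convexity argument of \cite{KST54,E64}.

\begin{lemma}\label{Erdos}
Let $\mathcal H$ be a $k$-partite $k$-uniform hypergraph on $l$ vertices, with partite sets of sizes $s_1,\dots,s_k\geq1$, and put $\delta=1/(s_1\cdots s_{k-1})$. Then
\[k!\,\ex(K_n^{(k)},\mathcal H)\leq (l^2/n)^{\delta}\,n^k.\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be an $\mathcal H$-free $k$-uniform hypergraph on $[n]$. Take $k$ lists of lengths $r_1,\dots,r_k$, with all entries chosen independently and uniformly from $[n]$. Let $P(r_1,\dots,r_k)$ be the probability that every choice of one entry from each list forms an edge of $\mathcal G$. In particular, $P(1,\dots,1)=k!\,e(\mathcal G)/n^k$.

Once all lists but the $i$th are fixed, this event has probability $q^{r_i}$, where $q$ depends only on the fixed lists. Since $\mathbb E(q^s)\geq(\mathbb Eq)^s$, raising $r_i$ from $1$ to $s$ leaves $P$ at least as large as the $s$th power of its previous value. Doing this for $i=1,\dots,k-1$ gives
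\[P(s_1,\dots,s_{k-1},1)\geq P(1,\dots,1)^{1/\delta}.\]

On the other hand, two of the entries in the first $k-1$ lists coincide with probability at most $\binom l2/n$. If they are all distinct, then fewer than $s_k$ values of the last entry make the event occur. This is because any such value differs from the earlier entries, so $s_k$ of them would give a complete $k$-partite hypergraph in $\mathcal G$ containing $\mathcal H$. Hence
\[P(s_1,\dots,s_{k-1},1)\leq\frac{\binom l2+s_k}{n}\leq\frac{l^2}{n},\]
and the lemma follows by comparing the two bounds.
\end{proof}

Substituting the lemma into (\ref{bound}) gives \cite[Corollary 2.1]{C10}, and with it Theorem \ref{IntroMain}.

\begin{corollary}
Suppose that $H$ has a $k$-partite representation with partite sets of sizes $s_1,\dots,s_k$. With $l=s_1+\dots+s_k$ and $\delta=1/(s_1\cdots s_{k-1})$,
\[\ex(Q_n,H)\leq\left(\Big(\frac{l^2}{n}\Big)^{\delta/k}+\frac{k-1}{n}\right)e(Q_n)=O\big(2^nn^{1-\frac{\delta}{k}}\big).\]
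\end{corollary}

\section{Concluding remarks}

$\bullet$ The proof of Theorem \ref{Main} never uses the partite sets, so (\ref{bound}) holds for every graph $H$ lying between levels $k-1$ and $k$ of $Q_l$. Writing $\pi(\mathcal H)=\lim_{n\to\infty}\ex(K_n^{(k)},\mathcal H)/\binom nk$, we obtain
\[\ex(Q_n,H)\leq\big(\pi(\mathcal H)^{1/k}+o(1)\big)\,e(Q_n).\]
For $H=C_{10}$ we may take $\mathcal H=C_5$, which has $\pi(C_5)=1/2$. This gives the constant $1/\sqrt2$, which also follows from work of Axenovich and Martin \cite{AM06} and has since been improved by Peji\'c \cite{P26}.

$\bullet$ The map $f$ in the proof of Theorem \ref{Main} preserves Hamming distance. Consequently, if $H$ is an induced subgraph of $Q_l$, then any subgraph of $Q_n$ with more edges than the right-hand side of (\ref{bound}) contains a copy of $H$ that is induced in $Q_n$. This recovers the induced version of Theorem \ref{IntroMain} noted by Axenovich, Liu and Sagdeev \cite{ALS25}.

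$\bullet$ Theorem \ref{IntroMain} has no converse. Axenovich \cite{A24} proved that a graph has zero Tur\'an density whenever each of its blocks has a partite representation, and showed that the graph itself need not have one. She asks whether this condition on the blocks is also necessary. The argument given here does not address that question.

\end{document}
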